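\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{exa}[pro]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\hn}{\mathcal{H}}
\newcommand{\bou}{\mathbf{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dvv}{div}

\title[$W^{1,p}$ estimates on subanalytic domains]{A short proof of the $W^{1,p}$ estimate for linear elliptic PDEs on subanalytic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic PDE, subanalytic domain, a priori estimate, Hardy's inequality, cell decomposition, \L ojasiewicz's inequality}
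\subjclass[2020]{35B45, 35J25, 32B20, 26D10}

\begin{document}

\begin{abstract}
G.~Valette proved that the solution of the Dirichlet problem for an elliptic equation $\dvv(A\nabla u)=f$ on a bounded subanalytic domain $\Omega$ satisfies $\|u\|_{W^{1,p}(\Omega)}\le C\|f\|_{L^2(\Omega)}$ for some $p>2$, provided the tangent cones at the boundary points are uniformly large. We give a short proof, which also shows that the assumption on the tangent cones can be dropped. It consists of one energy estimate, with a weight constructed from a cell decomposition of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The gradient of a solution of an elliptic equation may blow up at the singular points of the boundary, and one would like to know whether it remains better than square integrable. We consider this question on a bounded subanalytic open set $\Omega\subset\R^n$, for the Dirichlet problem associated with
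\begin{equation}\label{eq_L}
Lu:=\dvv(A(x)\nabla u)=f.
\end{equation}
The matrix $A\in W^{1,\infty}(\Omega)^{n\times n}$ need not be symmetric, and we fix constants $0<\lambda_0\le\Lambda$ such that
\begin{equation}\label{eq_ell}
A(x)\xi\cdot\xi\ge\lambda_0|\xi|^2,\qquad |A(x)\xi|\le\Lambda|\xi|\qquad(x\in\Omega,\ \xi\in\R^n).
\end{equation}

On Lipschitz domains, $W^{1,p}$ estimates with $p>2$ are classical \cite{meyers,jk}. Higher integrability of the gradient persists when the complement of $\Omega$ is uniformly thick in the sense of capacity \cite{kk}. Subanalytic domains may have inward horns and need not belong to either class. Kaiser \cite{kaiser} studied boundary continuity of solutions on them. Valette \cite[Theorem 3.3]{val} then obtained a $W^{1,p}$ estimate under a uniform lower bound on the size of the tangent cones, recalled in \eqref{eq_cone}. His proof, the only earlier one we know of, controls the normal cones along a Verdier stratification, derives Poincar\'e inequalities on their links, and proceeds by induction over the strata.

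We prove the estimate on every bounded subanalytic open set (Theorem \ref{main}), without tangent cones or regular stratifications. The idea is to construct a subanalytic function $w$ which tends to infinity at the boundary and for which $w$ and $|\nabla w|/w$ are admissible weights in Hardy's inequality. Testing \eqref{eq_L} against $w^{2\ep}u$ bounds $w^{\ep}\nabla u$ in $L^2$. We never have to keep track of how fast $w$ grows, since \L ojasiewicz's inequality makes it dominate a negative power of the distance to the boundary. Interior regularity then finishes the proof.

Several ingredients are borrowed. Obtaining boundary decay from Hardy's inequality by means of a truncated weight is the method of Evans, Harris and Kauffman \cite{ehk} and Davies \cite{davies}, in the spirit of Agmon \cite{agmon}. The intermediate goal of a weighted $L^2$ bound for $\nabla u$ is already in \cite{val}, as are the use of \L ojasiewicz's inequality to compare weights and the use of Poincar\'e's inequality on small spheres around a stratum (here we only need circles). The decomposition into graphs with bounded derivative is the elementary part of the work of Kurdyka \cite{kurdyka} and Paw\l ucki \cite{pawlucki}, and we reprove it. What we add is the weight $w$ (Proposition \ref{key}). No result of \cite{val} enters the proof.

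\section{Notations and conventions}

In all that follows, $\Omega$ is a nonempty bounded subanalytic open subset of $\R^n$.

\begin{itemize}
\item $K:=\R^n\setminus\Omega$ and $\delta\Omega:=\overline\Omega\setminus\Omega$.
\item $\pa\Omega$, set of points of $\delta\Omega$ near which $\delta\Omega$ is a $\cc^\infty$ hypersurface.
\item $d(x)$, distance from $x$ to $\delta\Omega$.
\item $\bou(x,R)$, open ball of center $x$ and radius $R$. If $B=\bou(x,R)$ then $2B:=\bou(x,2R)$.
\item $\|\cdot\|$, without subscript, norm of $L^2(\Omega)$.
\item $W^{1,2}_0(\Omega)$, closure of $\cc_0^\infty(\Omega)$ in $W^{1,2}(\Omega)$. Its elements are extended by $0$ to $\R^n$.
\item $\hn^k$, Hausdorff measure of dimension $k$.
\item $a\lesssim b$ means $a\le Cb$, with $C$ depending only on $\Omega$ and $A$.
\end{itemize}

\section{The main result}

\subsection{Subanalytic sets}\label{sect_sub}
General references are \cite{bm,vdd,vddm,survey}. We say {\bf definable} for globally subanalytic. Bounded subanalytic sets are definable, and so is every set or function described by a first order formula involving definable sets and functions.

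A {\bf cell decomposition} of $\R^n$ is a finite partition obtained as follows from a cell decomposition of $\R^{n-1}$, the only cell of $\R^0$ being $\R^0$. On each cell $D$ of $\R^{n-1}$ one takes definable $\cc^1$ functions $\xi_1<\dots<\xi_l$. The cells above $D$ are their {\bf graphs} and the {\bf bands}
$$\{(z,s)\in D\times\R:\xi_i(z)<s<\xi_{i+1}(z)\},\qquad 0\le i\le l,$$
where $\xi_0=-\infty$ and $\xi_{l+1}=+\infty$. A cell is thus a $\cc^1$ manifold, whose dimension is the number of steps of its construction at which a band was taken. Given finitely many definable sets, there is a cell decomposition {\bf compatible} with them, meaning that each of them is a union of cells \cite[Chapter 7]{vdd}. The dimension of a definable set is the largest dimension of its cells.

\subsection{The Dirichlet problem on subanalytic domains}
Near a point of $\pa\Omega$, the set $\Omega$ consists of one or both sides of a smooth hypersurface. As in \cite{val}, let $W^{1,2}(\Omega,\pa\Omega)$ be the space of those $u\in W^{1,2}(\Omega)$ whose trace on $\pa\Omega$ from each such side is zero. This is the usual Dirichlet condition:
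\begin{equation}\label{eq_density}
W^{1,2}(\Omega,\pa\Omega)=W^{1,2}_0(\Omega).
\end{equation}

This identity is a case of \cite[Theorem 4.1]{sob}. For completeness, here is a proof of the nontrivial inclusion. The compact definable set $Z:=\delta\Omega\setminus\pa\Omega$ has dimension at most $n-2$. It is finite if $n\le2$ and has finite $\hn^{n-2}$ measure otherwise, so it has zero $2$-capacity \cite[Chapter 2]{hkm}. In other words, there are Lipschitz functions $\chi_j:\R^n\to[0,1]$, equal to $1$ near $Z$, which tend to $0$ in $W^{1,2}(\R^n)$ and almost everywhere. Let $u\in W^{1,2}(\Omega,\pa\Omega)$. By truncation we may assume $u$ bounded, and then $(1-\chi_j)u\to u$ in $W^{1,2}(\Omega)$. Each $(1-\chi_j)u$ vanishes near $Z$, so it belongs to $W^{1,2}_0(\Omega)$ by a finite partition of unity and the trace theorem for smooth boundaries.

If $u\in W^{1,2}_0(\Omega)$ and $f=Lu$ belongs to $L^2(\Omega)$, then by density
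\begin{equation}\label{eq_weak}
\int_\Omega A\nabla u\cdot\nabla\varphi=-\int_\Omega f\varphi\qquad\mbox{for all }\varphi\in W^{1,2}_0(\Omega).
\end{equation}

\subsection{The a priori estimate}
Let $\tilde{\bf C}_t(X)$ be the set of unit vectors in the tangent cone of $X$ at $t$. Theorem 3.3 of \cite{val} is the statement below under the additional assumption that, for some $\alpha>0$ and all $t\in\delta\Omega$,
\begin{equation}\label{eq_cone}
\hn^{n-1}(\tilde{\bf C}_t(K))\ge\alpha\quad\mbox{or}\quad\hn^{n-2}(\tilde{\bf C}_t(\delta\Omega))\ge\alpha.
\end{equation}

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a bounded subanalytic open set and let $A\in W^{1,\infty}(\Omega)^{n\times n}$ satisfy \eqref{eq_ell}. There exist $p>2$ and $C>0$ such that
$$\|u\|_{W^{1,p}(\Omega)}\le C\|Lu\|_{L^2(\Omega)}$$
for all $u\in W^{1,2}(\Omega,\pa\Omega)$ with $Lu\in L^2(\Omega)$.
\end{thm}

The next two examples are not used in the proof. In both, $n=3$ and $\tau:=(x_1^2+x_2^2)^{1/2}$.

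\begin{exa}
Let $\Omega$ be the unit ball with the horn $\{x_3\ge0,\ \tau\le x_3^2\}$ removed. The tangent cones of $K$ and $\delta\Omega$ at the origin reduce to a half-line, so \eqref{eq_cone} fails. Theorem \ref{main} still applies.
\end{exa}

\begin{exa}\label{exa_hardy}
Let $\Omega:=\{x\in\bou(0,1):x_3>0,\ \tau>x_3^2\}$. Here \eqref{eq_cone} holds, since every tangent cone of $K$ contains a half-space. Yet the standard Hardy inequality $\|v/d\|\le C\|\nabla v\|$ fails. Indeed, take a nonzero $\chi\in\cc_0^\infty((\frac54,\frac74))$ and put $v_s:=\chi(x_3/s)\,\chi(\log\tau/\log s)$, which is in $\cc_0^\infty(\Omega)$ for small $s>0$. Then $\|\nabla v_s\|^2=O(s)$, whereas $d\le\tau$ gives $\|v_s/d\|^2\ge cs|\log s|$ with $c>0$. So even under \eqref{eq_cone}, the method of \cite{davies} needs a weight other than $1/d$.
\end{exa}

\section{Tools from subanalytic geometry}

\subsection{\L ojasiewicz's inequality}
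We need only its classical form \cite[Theorem 6.4]{bm}.

\begin{pro}\label{loj}
Let $F$ and $G$ be continuous definable functions on a compact definable set, with $G^{-1}(0)\subset F^{-1}(0)$. Then $|F|^\nu\le C|G|$ for some $\nu\ge1$ and $C>0$.
\end{pro}

\subsection{Full domains and a key proposition}
Parts of $K$ which are locally of codimension two or more are invisible to the Dirichlet problem. We will fill them in (section \ref{sect_fill}), which leads to the following notion.

\begin{dfn}
We call $\Omega$ {\bf full} if $\dim(U\cap K)\ge n-1$ for every definable open set $U$ that meets $K$.
\end{dfn}

\begin{pro}\label{key}
If $\Omega$ is full, there are a constant $H\ge1$ and a locally Lipschitz definable function $w:\Omega\to[1,\infty)$, tending to $+\infty$ at every point of $\delta\Omega$, such that
\begin{equation}\label{eq_key}
\Big\|\Big(w+\frac{|\nabla w|}{w}\Big)v\Big\|\le H\|\nabla v\|\qquad\mbox{for all }v\in W_0^{1,2}(\Omega).
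\end{equation}
\end{pro}

We construct $w$ in sections \ref{sect_graphs} and \ref{sect_key}, after deducing the theorem.

\section{Proof of the main result}

Let $u\in W^{1,2}(\Omega,\pa\Omega)=W_0^{1,2}(\Omega)$, with $f:=Lu\in L^2(\Omega)$.

\subsection{Reduction to full domains}\label{sect_fill}
Take a cell decomposition compatible with $K$, and let $\Omega'$ be the complement of the union of the closures of the cells of $K$ of dimension at least $n-1$. This definable open set is full and contains $\Omega$, and $\dim(\Omega'\setminus\Omega)\le n-2$. In particular, $\Omega'\setminus\Omega$ has measure zero and $\Omega'\subset\overline\Omega$ is bounded. Almost every line parallel to a coordinate axis misses $\Omega'\setminus\Omega$, so $A\in W^{1,\infty}(\Omega')^{n\times n}$.

For reasons of dimension, the open set $\Omega'$ does not meet the hypersurface $\pa\Omega$. The elements of $\cc_0^\infty(\Omega')$ therefore vanish on $\pa\Omega$, and \eqref{eq_density} gives $W_0^{1,2}(\Omega')=W_0^{1,2}(\Omega)$. Replacing $\Omega$ with $\Omega'$ thus changes neither \eqref{eq_weak} nor the norms in the theorem. From now on we assume that $\Omega$ is full.

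\subsection{A weighted energy estimate}

\begin{lem}\label{lem_energy}
There is $\mu\in(0,\frac18]$, independent of $u$, such that $\|d^{-\mu}\nabla u\|\lesssim\|f\|$.
\end{lem}

\begin{proof}
Take $w$ and $H$ from Proposition \ref{key}. For $M>1$ set
$$\ep:=\frac{\lambda_0}{8\Lambda H},\qquad\omega:=\min(w,M)^\ep,\qquad a:=\|\omega\nabla u\|,\qquad b:=\|u\nabla\omega\|.$$
The function $\omega$ is locally Lipschitz, and constant outside a compact subset of $\Omega$. Hence $a$ and $b$ are finite, and $\omega u$ and $\omega^2u$ belong to $W^{1,2}_0(\Omega)$.

Since $|\nabla\omega|\le\ep\omega|\nabla w|/w$, inequality \eqref{eq_key} for $v=\omega u$ gives $b\le\ep H(a+b)$. As $\ep H\le\frac18$, we get $b\le2\ep Ha$. Since $1\le\omega^2\le w$, inequality \eqref{eq_key} for $v=u$ gives $\|\omega^2u\|\le Ha$. Now take $\varphi=\omega^2u$ in \eqref{eq_weak}:
\begin{align*}
\lambda_0a^2\le\int_\Omega\omega^2A\nabla u\cdot\nabla u
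&=-2\int_\Omega\omega u\,A\nabla u\cdot\nabla\omega-\int_\Omega f\omega^2u\\
&\le2\Lambda ab+Ha\|f\|\le\frac{\lambda_0}{2}a^2+Ha\|f\|.
\end{align*}
Thus $a\le2H\|f\|/\lambda_0$, and letting $M\to\infty$ we obtain $\|w^\ep\nabla u\|\le2H\|f\|/\lambda_0$.

Finally, $1/w$ extended by $0$ on $\delta\Omega$ is continuous and definable on $\overline\Omega$. By Proposition \ref{loj}, $w^{-\nu}\lesssim d$ for some $\nu\ge1$. Hence $d^{-\mu}\lesssim w^\ep$ with $\mu:=\ep/\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Define $p\in(2,\infty)$ by $\frac n2-\frac np=\mu$. As $\mu<1$, the space $W^{1,2}$ of a ball embeds in $L^p$.

We use the interior $W^{2,2}$ estimate \cite[Theorem 8.8]{gt}: if $\tilde A$ is Lipschitz and satisfies \eqref{eq_ell} on $\bou(0,2)$, and if $\tilde u\in W^{1,2}(\bou(0,2))$ solves $\dvv(\tilde A\nabla\tilde u)=\tilde f$, then
$$\|\tilde u\|_{W^{2,2}(\bou(0,1))}\le C\big(\|\tilde u\|_{W^{1,2}(\bou(0,2))}+\|\tilde f\|_{L^2(\bou(0,2))}\big),$$
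where $C$ depends only on $n$, $\lambda_0$, $\Lambda$, and a bound for the Lipschitz constant of $\tilde A$.

Let $B=\bou(x,R)$ with $x\in\Omega$ and $R=d(x)/4$, and let $c$ be the mean of $u$ on $2B$. Apply the estimate to
$$\tilde u(y)=\frac{u(x+Ry)-c}{R},\qquad\tilde A(y)=A(x+Ry),\qquad\tilde f(y)=Rf(x+Ry).$$
The constant is uniform in $x$ because $R$ is bounded. With the Sobolev inequality on the left and the Poincar\'e--Wirtinger inequality on the right, we get
$$\|\nabla u\|_{L^p(B)}\lesssim R^{-\mu}\big(\|\nabla u\|_{L^2(2B)}+R\|f\|_{L^2(2B)}\big).$$
Since $2R\le d\le6R$ on $2B$, this implies
\begin{equation}\label{eq_local}
\|\nabla u\|^2_{L^p(B)}\lesssim\int_{2B}\big(d^{-2\mu}|\nabla u|^2+f^2\big).
\end{equation}

By Vitali's lemma, $\Omega$ is covered by countably many such balls $B_i=\bou(x_i,R_i)$ for which the $\bou(x_i,R_i/5)$ are disjoint. The balls $2B_i$ containing a given point have comparable radii, so their number is bounded in terms of $n$. As $p>2$, summing \eqref{eq_local} and applying Lemma \ref{lem_energy} yields
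$$\|\nabla u\|_{L^p(\Omega)}^2\le\sum_i\|\nabla u\|_{L^p(B_i)}^2\lesssim\|d^{-\mu}\nabla u\|^2+\|f\|^2\lesssim\|f\|^2.$$
The Sobolev inequality in $W_0^{1,2}(\Omega)$ gives $\|u\|_{L^p(\Omega)}\lesssim\|\nabla u\|\lesssim\|\nabla u\|_{L^p(\Omega)}$, and the theorem follows.\qed

\section{Covering the boundary by graphs}\label{sect_graphs}

Hardy's inequality around a point of $\R^m$ holds for every $m\ne2$. The pieces of $\delta\Omega$ of codimension two are therefore the only ones that need special care. This is the purpose of condition (ii) below.

\begin{dfn}\label{dfn_good}
A set $S\subset\delta\Omega$ is a {\bf good graph} if, after a permutation of the coordinates,
$$S=\{(z,g(z)):z\in D\}\subset\R^k\times\R^{n-k},$$
where $0\le k\le n-1$, the set $D\subset\R^k$ is open and definable, $g:D\to\R^{n-k}$ is definable and $\cc^1$, and:
\begin{enumerate}[(i)]
\item $|\pa g_i/\pa z_j|\le1$ on $D$ for all $i,j$;
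\item if $k=n-2$, there is a continuous definable function $r:D\to(0,1]$ such that the circle $\{(z,y):|y-g(z)|=s\}$ meets $K$ for each $z\in D$ and each $s\in(0,r(z))$.
\end{enumerate}
If $k\ne n-2$ we set $r:=1$ on $D$.
\end{dfn}

\begin{lem}\label{lem_graphs}
If $\Omega$ is full, every definable set $X\subset\delta\Omega$ is a finite union of good graphs.
\end{lem}

\begin{proof}
We use induction on $k=\dim X$, which is at most $n-1$ because $\delta\Omega$ has empty interior. We may thus discard definable subsets of dimension less than $k$, and assume that $X$ is a cell.

For $I\subset\{1,\dots,n\}$ with $k$ elements, let $X_I$ be the set of $x\in X$ such that $T_xX$ is the graph, over the coordinates indexed by $I$, of a linear map with entries in $[-1,1]$. These definable sets cover $X$. Indeed, write a basis of $T_xX$ as the columns of a matrix $N$, and choose $I$ so that the submatrix $N_I$ formed by the corresponding rows has the largest determinant in absolute value. By Cramer's rule, the entries of $NN_I^{-1}$ lie in $[-1,1]$.

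Fix $I$, permute the coordinates so that $I=\{1,\dots,k\}$, and decompose $X_I$ into cells. A cell $S\subset X_I$ of dimension $k$ has the same tangent spaces as $X$, so its projection $D$ to $\R^k$ is open. The first $k$ steps in the construction of $S$ are then bands, and the others must be graphs. Hence $S$ is the graph of a definable $\cc^1$ map $g$ on $D$, and (i) holds because $S\subset X_I$.

It remains to obtain (ii) when $k=n-2$. Take a cell decomposition of $\R^{k+1}$ compatible with $D\times\{0\}$ and with
$$E:=\{(z,|y-g(z)|):z\in D,\ (z,y)\in K\}.$$
It suffices to treat the part of $S$ above an open cell $D'\subset D$ of the underlying decomposition of $\R^k$. The band just above $D'\times\{0\}$ has the form $\{(z,s):z\in D',\ 0<s<\xi(z)\}$, and it is either contained in $E$ or disjoint from $E$. In the second case, the open set $\{(z,y):z\in D',\ |y-g(z)|<\xi(z)\}$ would meet $K$ exactly in the graph of $g_{|D'}$, which has dimension $n-2$. This is impossible since $\Omega$ is full. So the band is contained in $E$, and (ii) holds on $D'$ with $r:=\min(1,\xi)$.
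\end{proof}

\section{Proof of Proposition \ref{key}}\label{sect_key}

Let $S$ be a good graph, with $k,D,g,r$ as in Definition \ref{dfn_good}. For $x=(z,y)\in\Omega$ with $z\in D$, put
$$\rho(x):=|y-g(z)|.$$
We have $\rho\ge d>0$ because $S\subset\delta\Omega$, and $|\nabla\rho|\le n$ by (i). Let
$$T:=\{x=(z,y)\in\Omega:z\in D,\ \rho(x)<r(z)\}.$$

\begin{lem}\label{lem_hardy}
For all $v\in\cc_0^\infty(\Omega)$ we have $\|v/\rho\|_{L^2(T)}\le2\pi\|\nabla v\|$.
\end{lem}

\begin{proof}
Let $m:=n-k$, fix $z\in D$, and set $\phi(y):=v(z,g(z)+y)$, so that $\phi\in\cc_0^\infty(\R^m\setminus\{0\})$. By Fubini's theorem, it suffices to prove
\begin{equation}\label{eq_slice}
\int_{|y|<r(z)}\frac{\phi^2}{|y|^2}\le4\pi^2\int_{\R^m}|\nabla\phi|^2.
\end{equation}
If $m\ne2$, this follows from Hardy's inequality $(m-2)^2\int\phi^2/|y|^2\le4\int|\nabla\phi|^2$, which one obtains by multiplying $\dvv(y/|y|^2)=(m-2)/|y|^2$ by $\phi^2$, integrating by parts, and applying the Cauchy--Schwarz inequality.

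If $m=2$, then by (ii) the function $\phi$ has a zero on each circle $|y|=s$ with $0<s<r(z)$. Therefore $\int_{|y|=s}\phi^2\le(2\pi s)^2\int_{|y|=s}|\nabla\phi|^2$. Dividing by $s^2$ and integrating in $s$ gives \eqref{eq_slice}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We first attach a weight $w_S$ to the good graph $S$. Extend $r$ by $0$ outside $D$, and let
$$h(z):=\inf_{z'\in\R^k}\big(r(z')+|z-z'|\big).$$
This function is definable and $1$-Lipschitz on $\R^k$, and $0\le h\le r\le1$. It is positive on the open set $D$, where $r$ is continuous and positive. For $x=(z,y)\in\Omega$, set
$$w_S(x):=\begin{cases}\max\big(1,\,h(z)/\rho(x)\big)&\mbox{if }z\in D,\\ 1&\mbox{if }z\notin D.\end{cases}$$
The function $w_S$ is definable and tends to $+\infty$ at every point of $S$. It is locally Lipschitz where $z\in D$. At a point of $\Omega$ with $z\notin D$ we have $h=0<d$. Hence $h<d$ on a neighborhood of that point, and $w_S=1$ there because $d\le\rho$ wherever $\rho$ is defined. So $w_S$ is locally Lipschitz on all of $\Omega$.

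The open set $\{w_S>1\}=\{\rho<h\}$ is contained in $T$, and almost everywhere on it
$$w_S+\frac{|\nabla w_S|}{w_S}\le\frac h\rho+\frac{|\nabla h|}h+\frac{|\nabla\rho|}\rho\le\frac{n+2}{\rho}.$$
On the rest of $\Omega$ we have $w_S=1$, and $\nabla w_S=0$ almost everywhere. Lemma \ref{lem_hardy} and Poincar\'e's inequality on the bounded set $\Omega$ thus give, for $v\in\cc_0^\infty(\Omega)$,
\begin{equation}\label{eq_wS}
\Big\|\Big(w_S+\frac{|\nabla w_S|}{w_S}\Big)v\Big\|\le\|v\|+2\pi(n+2)\|\nabla v\|\lesssim\|\nabla v\|.
\end{equation}

By Lemma \ref{lem_graphs}, $\delta\Omega$ is the union of finitely many good graphs $S$. Let $w:=\sum_Sw_S$. This function is definable, locally Lipschitz, at least $1$, and tends to $+\infty$ at every point of $\delta\Omega$. Since $w\ge w_S$ for each $S$,
$$w+\frac{|\nabla w|}w\le\sum_S\Big(w_S+\frac{|\nabla w_S|}{w_S}\Big).$$
Summing \eqref{eq_wS} proves \eqref{eq_key} for $v\in\cc_0^\infty(\Omega)$, and Fatou's lemma extends it to $W_0^{1,2}(\Omega)$.
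\end{proof}

\end{document}
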